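\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\let\eps\varepsilon
\let\rho\varrho
\let\phi\varphi
\newcommand{\e}{\mathrm{e}}
\newcommand{\aas}{a.a.s.}
\newcommand{\GnD}{\mathcal{G}_{n,\Delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\sgn}{sgn}

\title{Almost all regular graphs are spanning subgraphs of a pseudorandom graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fix an integer $\Delta\ge3$ and put $\kappa=\max\{2,(\Delta+2)/4\}$. We
  prove that every $(n,d,\lambda)$-graph with $\lambda\le c(d/n)^{\kappa}n$
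  contains almost all $\Delta$-regular graphs on $n$ vertices as spanning
  subgraphs, where $c>0$ depends only on~$\Delta$. For each~$\Delta$ this
  condition is best possible up to the value of~$c$. In particular, for
  $\Delta\ge6$ every non-bipartite Ramanujan graph of degree at least
  $Cn^{1-2/\Delta}$ has this property, whereas no graph with
  $o(n^{2-2/\Delta})$ edges has it.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

This paper concerns sparse graphs that contain a wealth of spanning subgraphs
for the sole reason that their second eigenvalue is small.

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices, with
$d\ge1$, in which all adjacency eigenvalues but the largest have absolute value
at most~$\lambda$. We always write $p=d/n$ for its density. Conditions that
force a subgraph~$H$ typically take the form $\lambda\le cp^{\kappa}n$, and a
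basic problem on pseudorandom graphs is to find the least exponent~$\kappa$ for
which some constant $c>0$ works (see~\cite{KS,CFZ}).

For example, the exponent for Hamilton cycles is~$1$, by a theorem of
Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}.
For triangles it is~$2$, by a construction of Alon~\cite{Alon}, and
Morris~\cite{Morris} showed that the exponent~$2$ already forces all spanning
graphs of maximum degree two. Much less is known for larger degrees, a case
raised by Krivelevich, Sudakov and Szab\'o~\cite{KSS}. For a typical spanning
$\Delta$-regular graph, the best upper bound we are aware of is
$(3\Delta+1)/2$, while random host graphs give the lower bound $(\Delta+2)/4$.

Here we determine the exponent that is needed to contain almost all
$\Delta$-regular graphs. Let $\GnD$ be a uniformly random $\Delta$-regular
graph on $[n]=\{1,\dots,n\}$, where $\Delta n$ is tacitly assumed to be even,
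and set
\[
  \kappa(\Delta):=\max\Big\{2,\frac{\Delta+2}{4}\Big\}.
\]
An event holds \emph{asymptotically almost surely} (\aas) if its probability
tends to~$1$ as $n\to\infty$. In our results the host graph is deterministic,
and the rate of convergence does not depend on it.

\begin{theorem}\label{thm:main}
  For each $\Delta\ge3$ there is $c>0$ such that every $(n,d,\lambda)$-graph
  with $\lambda\le cp^{\kappa(\Delta)}n$ \aas\ contains a spanning copy
  of~$\GnD$.
\end{theorem}

This is optimal up to the constant~$c$ for every~$\Delta$
(Proposition~\ref{prop:sharp}). The proof uses only one property of~$\GnD$.
Following~\cite{FKNP}, call a random graph~$H$ on~$[n]$ \emph{$(K/n)$-spread}
if $\Prob(F\subseteq H)\le(K/n)^{e(F)}$ for every graph~$F$ on~$[n]$. The graph
$\GnD$ is $(K/n)$-spread for some $K=K(\Delta)$ (see
Appendix~\ref{sec:aux}). Hence Theorem~\ref{thm:main} is a consequence of the
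following counting result, in which $\emb(H,G)$ is the number of bijections
$[n]\to V(G)$ that map all edges of~$H$ to edges of~$G$.

\begin{theorem}\label{thm:count}
  For all $\Delta\ge3$ and $K\ge1$ there is $c>0$ with the following property.
  If $G$ is an $(n,d,\lambda)$-graph with $\lambda\le cp^{\kappa(\Delta)}n$,
  and $H$ is a $(K/n)$-spread random graph on~$[n]$ whose maximum degree is at
  most~$\Delta$, then \aas
  \[
    n^{-1/p}\le\frac{\emb(H,G)}{n!\,p^{e(H)}}\le n^{1/p}.
  \]
\end{theorem}

Section~\ref{sec:background} places these theorems among earlier results, and
Section~\ref{sec:appl} applies them to optimally pseudorandom graphs. After
some preparation in Section~\ref{sec:signed}, we state three main lemmas in
Section~\ref{sec:main} and deduce Theorem~\ref{thm:count} from them in
Section~\ref{sec:proof}. The lemmas are proved in
Sections~\ref{sec:small}--\ref{sec:large}.

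\section{Background}
\label{sec:background}

We begin with random host graphs. Alon and F\"uredi~\cite{AlonFuredi} embedded
any given spanning graph of maximum degree~$\Delta$ into the binomial random
graph of density roughly $n^{-1/\Delta}$, which is the density at which any
$\Delta$ vertices have common neighbours. Riordan~\cite{Riordan} went well
below this density with the second moment method, and
Zhukovskii~\cite{Zhukovskii} showed that for $\Delta\ge4$ the sharp threshold
of almost every $\Delta$-regular graph is $(\e/n)^{2/\Delta}$. Very recently,
Campos, Morris, Morris and Riordan~\cite{CMMR} proved that at density
$n^{-2/(\Delta+2)+\eps}$ the random graph contains all spanning graphs of
maximum degree~$\Delta$ simultaneously. These arguments rely on the
independence of the edges of the host graph.

Turning to deterministic hosts, Alon and Capalbo~\cite{AlonCapalbo} constructed
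graphs with $O(n)$ vertices and $O(n^{2-2/\Delta})$ edges that contain all
$n$-vertex graphs of maximum degree~$\Delta$, matching the counting bound
of~\cite{ACKRRS}. These graphs are designed for the purpose. For hosts that are
merely pseudorandom, the sparse blow-up lemma of Allen, B\"ottcher, H\`an,
Kohayakawa and Person~\cite{ABHKP} shows that the exponent $(3\Delta+1)/2$
forces all spanning graphs of maximum degree $\Delta\ge3$. For
$K_{\Delta+1}$-factors the exponent~$\Delta$ suffices~\cite{Morris}. Conlon,
Fox and Zhao~\cite{CFZ} observed, in the closely related setting of jumbled
graphs, that a fixed graph of degeneracy~$D$ requires an exponent of at least
$(D+2)/4$. The exponents in their counting lemmas exceed~$D/2$.
Table~\ref{tb:results} compares the upper bounds.

\begin{table}[ht]
  \begin{center}
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|l|c|c|}
    \hline
    \textbf{Spanning subgraphs} & \textbf{Exponent} & \textbf{Reference}\\ \hline
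    all graphs of maximum degree $\Delta$ & $(3\Delta+1)/2$ & \cite{ABHKP}\\ \hline
    $K_{\Delta+1}$-factors & $\Delta$ & \cite{Morris}\\ \hline
    almost all $\Delta$-regular graphs & $\max\{2,(\Delta+2)/4\}$ & Theorem~\ref{thm:main}\\ \hline
  \end{tabular}
  \end{center}
  \caption{Exponents $\kappa$ for which $\lambda\le cp^\kappa n$ is sufficient
  ($\Delta\ge3$).}
  \label{tb:results}
\end{table}

We finish this section with the lower bounds. The two terms in
$\kappa(\Delta)$ correspond to two obstructions. One is a shortage of edges, as
in~\cite{ACKRRS,CFZ}. The other is the absence of triangles, which matters
because $\GnD$ contains a triangle with probability bounded away from
zero~\cite[Chapter~9]{JLR}. The next proposition is proved in
Appendix~\ref{sec:aux}.

\begin{proposition}\label{prop:sharp}
  For each $\Delta\ge3$ there is $C$ such that the following holds for
  arbitrarily small $p>0$. There is an even integer~$N$ such that for every
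  multiple~$n$ of~$N$ some $(n,pn,\lambda)$-graph~$G$ satisfies
  $\lambda\le Cp^{\kappa(\Delta)}n$ and
  \begin{enumerate}[label={\rm(\roman*)}]
    \item if $\Delta\le5$, then $G$ is triangle-free;
    \item if $\Delta\ge6$, then $G$ contains a copy of $\GnD$ with probability
      at most $2^{-n}$.
  \end{enumerate}
\end{proposition}

We stress that the exceptional graphs in Theorem~\ref{thm:main} may depend on
the host. The theorem does not determine the exponent of any individual graph,
nor the exponent for containing all graphs of maximum degree~$\Delta$.

\section{An application: optimally pseudorandom graphs}
\label{sec:appl}

For $d\le n/2$ the smallest possible order of~$\lambda$ is~$\sqrt d$. Graphs
that attain it, such as non-bipartite Ramanujan graphs, turn out to be as
economical as any graph can be.

\begin{corollary}\label{cor:ramanujan}
  For all $\Delta\ge6$ and $B>0$ there is $C$ such that
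  \begin{enumerate}[label={\rm(\roman*)}]
    \item every $(n,d,\lambda)$-graph with $\lambda\le B\sqrt d$ and
      $d\ge Cn^{1-2/\Delta}$ \aas\ contains a copy of~$\GnD$;
    \item every $n$-vertex graph of average degree at most $n^{1-2/\Delta}/C$
      contains a copy of~$\GnD$ with probability at most~$2^{-n}$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The inequality $B\sqrt{pn}\le cp^{(\Delta+2)/4}n$ is equivalent to
  $np^{\Delta/2}\ge(B/c)^2$, so (i) follows from Theorem~\ref{thm:main}.

  For~(ii), let $G$ have $n$ vertices and average degree~$pn$, and let $M$ be
  the number of graphs on~$[n]$ that are isomorphic to~$G$. Each of them has at
  most $\binom{pn^2/2}{\Delta n/2}\le(pn)^{\Delta n/2}$ spanning
  $\Delta$-regular subgraphs. As $\GnD$ is $(K/n)$-spread,
  \begin{equation}\label{eq:first}
    \Prob(G\text{ contains a copy of }\GnD)\le M(Kp)^{\Delta n/2}.
  \end{equation}
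  Since $M\le n^n$, this is at most $2^{-n}$ when $p\le n^{-2/\Delta}/(2K)$.
\end{proof}

The result of~\cite{ABHKP} applies to such graphs when
$d\ge Cn^{1-1/(3\Delta)}$. At the density of Corollary~\ref{cor:ramanujan} we
have $p^\Delta n=O(1/n)$, so almost no $\Delta$-set of vertices has a common
neighbour.

Alon and Bourgain~\cite{AlonBourgain} pointed out that spectral embedding
theorems yield additive patterns in finite fields. Here is one.

\begin{corollary}
  For each even $\Delta\ge6$ there is $c'>0$ such that the following holds for
  odd prime powers~$q$ and divisors $k\le c'q^{2/(\Delta+2)}$ of $(q-1)/2$.
  Almost all $\Delta$-regular graphs on $q$ vertices can be labelled
  bijectively with the elements of $\mathbb F_q$ so that adjacent labels differ
  by a $k$th power.
\end{corollary}

\begin{proof}
  The Cayley graph of $(\mathbb F_q,+)$ generated by the non-zero $k$th powers
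  has $p\ge1/(2k)$, and $\lambda\le\sqrt q$ by the standard estimate for Gauss
  sums (see~\cite{KS}). Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Signed densities}
\label{sec:signed}

As $\kappa(\Delta)=\kappa(6)$ for $\Delta\le6$, it suffices to prove
Theorem~\ref{thm:count} for $\Delta\ge6$. We give its hypotheses a name.

\begin{definition}
  Let $\Delta\ge6$, $K\ge1$ and $0<c\le1/2$. We call $(G,H)$ a
  \emph{$(\Delta,K,c)$-pair} if $G$ is an $(n,d,\lambda)$-graph with
  $\lambda\le cp^{(\Delta+2)/4}n$ and $H$ is a $(K/n)$-spread random graph
  on~$[n]$ of maximum degree at most~$\Delta$.
\end{definition}

From now on $(G,H)$ is such a pair and $n$ is sufficiently large in terms of
all constants. Implicit constants may depend on the latter, and logarithms are
natural. We put $V:=V(G)$ and
\[
  \rho:=cp^{(\Delta-2)/4},\qquad\text{so that}\qquad \lambda/d\le\rho\le cp .
\]
The symbols $\Exp_x,\Exp_y,\dots$ denote averages over~$V$ or a power of~$V$,
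and $\|f\|_2^2:=\Exp_xf(x)^2$ for $f\colon V\to\mathbb R$. Let $W(x,y):=1/p$ if
$xy\in E(G)$ and $W(x,y):=0$ otherwise, and let $U:=W-1$. We also regard $U$ as
the operator $(Uf)(x):=\Exp_yU(x,y)f(y)$.

\begin{proposition}\label{prop:basic}
  We have $p\ge n^{-1/3}$. Moreover, for all $x,y\in V$ and
  $f\colon V\to\mathbb R$,
  \begin{gather}
    |U(x,y)|\le1/p,\quad \Exp_zU(x,z)=0,\quad \Exp_z|U(x,z)|\le2,\quad
    \Exp_zU(x,z)^2\le1/p,\label{eq:kernel}\\
    \|Uf\|_2\le\rho\|f\|_2,\qquad \|Uf\|_\infty\le2\|f\|_\infty,\qquad
    \|Uf\|_\infty\le p^{-1/2}\|f\|_2.\label{eq:operator}
  \end{gather}
\end{proposition}

\begin{proof}
  The trace of the squared adjacency matrix gives $nd\le d^2+n\lambda^2$. If
  $p\le1/2$, then $pn/2\le\lambda^2\le c^2p^4n^2$ and hence $np^3\ge1$. For
  $p>1/2$ this is trivial. The bounds~\eqref{eq:kernel} hold because $G$ is
  regular, and they imply the last two bounds in~\eqref{eq:operator}. The
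  eigenvalues of the operator~$U$ are zero and the non-trivial eigenvalues
  of~$G$ divided by~$d$.
\end{proof}

We identify a subgraph $F\subseteq H$ with its edge set. Thus $V(F)$ is the set
of vertices covered by edges of~$F$, and $v(F):=|V(F)|$ is at most $2e(F)$.
Multigraphs may have loops, and products over their edges are taken with
multiplicity. For a multigraph~$F$ on~$[n]$ the \emph{signed density} of~$F$ is
\[
  t(F):=\Exp_\phi\prod_{uv\in F}U(\phi(u),\phi(v)),
\]
where $\phi\colon[n]\to V$ is a uniformly random bijection. Substituting
$W=1+U$ yields
\begin{equation}\label{eq:expansion}
  \frac{\emb(H,G)}{n!\,p^{e(H)}}
  =\Exp_\phi\prod_{uv\in H}W(\phi(u),\phi(v))
  =\sum_{F\subseteq H}t(F).
\end{equation}
We need two variants of~$t$, in which $x=(x_u)_{u\in V(F)}$ is uniform in
$V^{V(F)}$:
\[
  \tau(F):=\Exp_x\prod_{uv\in F}U(x_u,x_v),\qquad
  \zeta(F):=\Exp_x\,\one[x\text{ is injective}]\prod_{uv\in F}U(x_u,x_v).
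\]
With $(n)_v:=n(n-1)\cdots(n-v+1)\ge(n/\e)^v$ we have
\begin{equation}\label{eq:tzeta}
  t(F)=\frac{n^{v(F)}}{(n)_{v(F)}}\,\zeta(F).
\end{equation}

The \emph{rank} of a connected multigraph~$Q$ is $e(Q)-v(Q)+1$. A \emph{mixed
graph} is a set of undirected edges and of arcs, each joining two distinct
elements of~$[n]$. Its connectedness and rank are those of the underlying
multigraph.

\begin{proposition}\label{prop:counting}
  Let $C_0:=72\e^4$. If $2\le v\le2j$ and $0\le\beta\le j$, then there are at
  most $C_0^{\,j}n^vj^\beta$ connected mixed graphs with $v$ vertices and
  rank~$\beta$.
\end{proposition}

\begin{proof}
  Each pair of vertices supports three possible edges. So there are at most
  $\binom nvv^{v-2}3^{v-1}\le(3\e)^{2j}n^v$ choices for a spanning tree. The
  other $\beta$ edges, if any, can be chosen in at most
  $\binom{2v^2}{\beta}\le(8\e j)^\beta(j/\beta)^\beta\le(8\e^2)^jj^\beta$
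  ways.
\end{proof}

\section{Main Lemmas}
\label{sec:main}

We split the sum in~\eqref{eq:expansion} according to the number of edges
of~$F$, at $\theta pn$ and at~$\eta n$ for small constants $\theta$ and~$\eta$.
Each of the three parts is the subject of one lemma.

The first part is the main term. Its summands have both signs, and it need not
be close to~$1$. We show that it is positive by comparing it with the partition
function of a polymer model.

\begin{lemma}[Small subgraph lemma]\label{lem:small}
  For all $\Delta\ge6$ and $K\ge1$ there is $\theta_0>0$ such that for each
  $\theta\in(0,\theta_0]$ there is $c>0$ for which every $(\Delta,K,c)$-pair
  \aas\ satisfies
  \[
    n^{-1/(2p)}\le\sum_{F\subseteq H\colon e(F)\le\theta pn}t(F)\le n^{1/(2p)}.
  \]
\end{lemma}

The second part consists of subgraphs that are still close to forests. For
these the spectral gap alone gives a good bound on each summand.

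\begin{lemma}[Intermediate subgraph lemma]\label{lem:medium}
  For all $\Delta\ge6$ and $K\ge1$ there is $\eta>0$ such that for each
  $\theta\in(0,1]$ there is $c>0$ for which every $(\Delta,K,c)$-pair \aas\
  satisfies
  \[
    \sum_{F\subseteq H\colon\theta pn<e(F)\le\eta n}|t(F)|\le\e^{-\theta pn}.
  \]
\end{lemma}

For the third part we estimate the second moment of $t(F)$ with respect to the
randomness of~$F$. This leads to the question of how much $G$ can overlap with
a randomly permuted copy of itself. It is the only place where we need the
exponent $(\Delta+2)/4$ rather than~$2$.

\begin{lemma}[Large subgraph lemma]\label{lem:large}
  For all $\Delta\ge6$, $K\ge1$ and $\eta>0$ there is $c>0$ for which every
  $(\Delta,K,c)$-pair \aas\ satisfies
  \[
    \sum_{F\subseteq H\colon e(F)>\eta n}|t(F)|\le\e^{-n}.
  \]
\end{lemma}

The three lemmas quantify their constants in the orders
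\[
  \forall\,\Delta,K\ \ \exists\,\theta_0\ \ \forall\,\theta\ \ \exists\,c,
  \qquad\quad
  \forall\,\Delta,K\ \ \exists\,\eta\ \ \forall\,\theta\ \ \exists\,c,
  \qquad\quad
  \forall\,\Delta,K,\eta\ \ \exists\,c.
\]

Several ingredients have precedents. Expansions over the subgraphs of~$H$
underlie Riordan's second moment argument~\cite{Riordan}, and Barvinok and
Sober\'on~\cite{BarvinokSoberon} expand partition functions
like~\eqref{eq:expansion} around the all-ones matrix. Controlling a second
moment over a sparse random graph through the overlap of two solutions is
familiar from colouring problems, as in the work of Achlioptas and
Naor~\cite{AchlioptasNaor}.

\section{Proof of Theorem~\ref{thm:count}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
  We start by fixing the constants. We may assume $\Delta\ge6$. Let $\theta_0$
  and $\eta$ be given by Lemmas~\ref{lem:small} and~\ref{lem:medium}, and put
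  $\theta:=\min\{\theta_0,\eta,1\}$. Let $c$ be the minimum of $1/2$ and the
  three values that Lemmas~\ref{lem:small}--\ref{lem:large} provide for this
  input.

  If $G$ and $H$ are as in the theorem, then \aas\ the conclusions of all three
  lemmas hold. In this case~\eqref{eq:expansion} gives
  \[
    n^{-1/(2p)}-2\e^{-\theta pn}\le\frac{\emb(H,G)}{n!\,p^{e(H)}}
    \le n^{1/(2p)}+2\e^{-\theta pn}.
  \]
  By Proposition~\ref{prop:basic} we have $\theta pn\ge\theta n^{2/3}$ and
  $p^{-1}\log n\le n^{1/3}\log n$. Therefore
  $\e^{-\theta pn}=o(n^{-1/(2p)})$. Since $n^{1/(2p)}\ge\sqrt n$, the theorem
  follows.
\end{proof}

\section{Small subgraphs}
\label{sec:small}

The proof of Lemma~\ref{lem:small} rests on two auxiliary lemmas. The first
bounds $\tau(Q)$ in terms of the rank of~$Q$, with no restriction on degrees.
We write $a_+:=\max\{a,0\}$.

\begin{lemma}[rank lemma]\label{lem:rank}
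  Let $Q$ be a connected multigraph with $j\ge1$ edges and rank~$\beta$. If $Q$
  has a vertex of degree one, then $\tau(Q)=0$. In any case
  \[
    |\tau(Q)|\le2^jp^{-\beta}\rho^{(j-6\beta+4)_+}.
  \]
\end{lemma}

\begin{proof}
  The first assertion holds because $\Exp_zU(x,z)=0$. So let $Q$ have minimum
  degree at least two. If $Q$ is a cycle, let $B$ consist of one of its
  vertices. Otherwise let $B$ be the set of vertices of degree at least three,
  so that $|B|\le2\beta-2$. The edges of~$Q$ split into
  $|B|-1+\beta\le3\beta-2$ \emph{ears}, that is, possibly closed paths whose
  ends are in~$B$ and whose inner vertices are not.

  Averaging over the inner vertices of an ear of length~$\ell$ produces the
  symmetric kernel $U_\ell$ of the operator~$U^\ell$. By
  Proposition~\ref{prop:basic} we have
  $\|U_\ell(x,\cdot)\|_2\le\rho^{\ell-1}p^{-1/2}$. Using this for $\ell\ge2$,
  together with~\eqref{eq:operator} and $\rho\le p$, and
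  using~\eqref{eq:kernel} for $\ell=1$, we obtain
  \[
    |U_\ell(x,y)|\le p^{-1}\rho^{(\ell-2)_+}\qquad\text{and}\qquad
    \Exp_y|U_\ell(x,y)|\le2\rho^{(\ell-2)_+}.
  \]
  Choose $|B|-1$ ears that form a spanning tree on~$B$. Apply the first bound
  to the other $\beta$ ears. Then average over the vertices of the tree one
  leaf at a time, using the second bound. The lemma follows because the sum of
  $(\ell-2)_+$ over all ears is at least $(j-2(3\beta-2))_+$.
\end{proof}

The second is a version of the standard convergence criterion for polymer
models (see Koteck\'y and Preiss~\cite{KoteckyPreiss} and Scott and
Sokal~\cite{ScottSokal}). We include the short inductive proof.

\begin{lemma}[polymer lemma]\label{lem:polymer}
  Consider finitely many objects~$\gamma$, each with a non-empty set
  $V(\gamma)\subseteq[n]$ and a real weight $w(\gamma)$. Let $\Xi$ be the sum
  of $\prod_{\gamma\in\mathcal C}w(\gamma)$ over all families $\mathcal C$ of
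  objects whose sets $V(\gamma)$ are pairwise disjoint. If
  \[
    a_u:=\sum_{\gamma\colon u\in V(\gamma)}2^{|V(\gamma)|}|w(\gamma)|\le\tfrac12
    \qquad\text{for all }u\in[n],
  \]
  then $\Xi\ge\exp(-2\sum_ua_u)$.
\end{lemma}

\begin{proof}
  Define $\Xi(S)$ like $\Xi$, but using only objects with
  $V(\gamma)\subseteq S$. We show by induction on~$|S|$ that
  $\Xi(S)\ge(1-a_u)\Xi(S-u)>0$ for all $u\in S$. We have $\Xi(\emptyset)=1$ and
  \[
    \Xi(S)=\Xi(S-u)+\sum_{\gamma\colon u\in V(\gamma)\subseteq S}
    w(\gamma)\,\Xi(S\setminus V(\gamma)).
  \]
  The induction hypothesis gives
  $0<\Xi(S\setminus V(\gamma))\le2^{|V(\gamma)|}\Xi(S-u)$, which completes the
  induction step. Finally, $1-a_u\ge\e^{-2a_u}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
  Set $L:=2^{10}$, $C_1:=4LC_0K$ and $\theta_0:=(2C_1)^{-6}$. Given
  $\theta\le\theta_0$, choose $c\le\theta$ so small that
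  \begin{equation}\label{eq:small:c}
    \sum_{j\ge3}(4L\Delta^2)^jc^{j-2}\le\tfrac18,
  \end{equation}
  and put $m:=\theta pn$.

  \smallskip
  \noindent\emph{First step: polymers.} For $x\in V^{V(F)}$, the determinant of
  the matrix $(\one[x_u=x_v])_{u,v\in V(F)}$ equals $1$ if $x$ is injective and
  $0$ otherwise. Expanding it, we get $\zeta(F)=\sum_\sigma w(F,\sigma)$, where
  $\sigma$ ranges over the permutations of $V(F)$ and
  \begin{equation}\label{eq:weight}
    w(F,\sigma):=\sgn(\sigma)\,n^{v(F/\sigma)-v(F)}\,\tau(F/\sigma).
  \end{equation}
  Here $F/\sigma$ is the multigraph obtained from~$F$ by contracting each cycle
  of~$\sigma$ to one vertex and keeping all edges.

  Call $\gamma=(F,\sigma)$ a \emph{polymer} if $F$ is non-empty and $F/\sigma$
  is connected. Its vertices and edges are those of~$F$, and its rank is that
  of $F/\sigma$. By passing to the components of $F/\sigma$, the pairs
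  $(F,\sigma)$ with $F\subseteq H$ correspond bijectively to the families of
  vertex-disjoint polymers in~$H$. The weight~$w$ is multiplicative under this
  correspondence.

  Let $\mathcal P$ be the set of polymers in~$H$ with at most $m$ edges. For
  $i\in\{1,2\}$ let $R_i$ be the sum of $L^{e(\gamma)}|w(\gamma)|$ over all
  $\gamma\in\mathcal P$ of rank at least~$i$. Polymers of rank zero have weight
  zero by Lemma~\ref{lem:rank}, so $R:=R_1$ is the corresponding sum over all
  of~$\mathcal P$.

  \smallskip
  \noindent\emph{Second step: the total weight.} Consider a polymer
  $(F,\sigma)$ with $v$ vertices, $j$ edges and rank~$\beta$. Then $v\le2j$,
  $\beta\le j$ and $v(F/\sigma)=j+1-\beta$. Add to~$F$ the arcs
  $(u,\sigma(u))$, omitting one arc from each cycle of~$\sigma$ (in particular,
  all loops). The result is a connected mixed graph with $v$ vertices and
  $j+v-v(F/\sigma)=v-1+\beta$ edges, and it determines the polymer. So
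  Proposition~\ref{prop:counting} shows that the complete graph on~$[n]$
  contains at most $C_0^{\,j}n^vj^\beta$ such polymers.

  Each of them lies in~$H$ with probability at most $(K/n)^j$. We
  use~\eqref{eq:weight} and Lemma~\ref{lem:rank}, and sum over the at most
  $2^j$ values of~$v$. For $j\le m$ and $\beta\ge i$, the expected contribution
  to~$R_i$ of the polymers with $j$ edges and rank~$\beta$ is thus at most
  \[
    C_1^{\,j}\,n\Big(\frac{j}{pn}\Big)^{\beta}\rho^{(j-6\beta+4)_+}
    \le C_1^{\,j}\,n\Big(\frac{j}{pn}\Big)^{i}\theta^{\beta-i+(j-6\beta+4)/6}
    \le n^{1-i}p^{-i}\,j^i\,2^{-j}\theta^{-2}.
  \]
  Here we used $j/(pn)\le\theta$, $\rho\le\theta$ and $a_+\ge a/6$, and then
  $C_1\theta^{1/6}\le1/2$. Summing over $\beta\le j$ and over~$j$ gives
  $\Exp R=O(1/p)$ and $\Exp R_2=O(1/(np^2))=O(n^{-1/3})$. By Markov's
  inequality, \aas
  \begin{equation}\label{eq:R}
    R\le\frac{\log n}{5p}\qquad\text{and}\qquad R_2\le\frac14.
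  \end{equation}
  For the rest of the proof we fix an outcome~$H$ that satisfies~\eqref{eq:R}.

  \smallskip
  \noindent\emph{Third step: the weight at a vertex.} We claim that
  \begin{equation}\label{eq:local}
    \sum_{\gamma\in\mathcal P\colon u\in V(\gamma)}L^{e(\gamma)}|w(\gamma)|
    \le\frac12\qquad\text{for all }u\in[n].
  \end{equation}
  By~\eqref{eq:R} it suffices to show that the polymers of rank one contribute
  at most~$1/4$. If such a polymer $(F,\sigma)$ has $j$ edges and non-zero
  weight, then $F/\sigma$ is a cycle, possibly a loop or a double edge. This
  leaves two possibilities.

  The first is that $F$ is a cycle and $\sigma$ is the identity. Then $j\ge3$,
  there are at most $\Delta^j$ such polymers containing~$u$, and each has
  $|w|\le2^jp^{-1}\rho^{j-2}\le2^jc^{j-2}$. By~\eqref{eq:small:c} they
  contribute at most~$1/8$ in total.

  The second is that $F$ consists of $k\ge1$ disjoint paths, which are joined
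  end to end into a cycle by $k$ transpositions. Then
  $|w|\le n^{-k}2^jp^{-1}c^{(j-2)_+}$. To count these polymers, choose an end
  of the path containing~$u$, in at most $2\Delta^j$ ways, and walk around
  $F/\sigma$ from there. The positions of the transpositions along the walk,
  and hence~$k$, can be chosen in at most $2^j$ ways. Each edge can be chosen
  in at most $\Delta$ ways. Each transposition has at most $n$ possible
  targets, except for the last one, which returns to the start. These polymers
  therefore contribute at most
  \[
    \frac2{pn}\sum_{j\ge1}(4L\Delta^2)^jc^{(j-2)_+}=o(1).
  \]
  This proves~\eqref{eq:local}.

  \smallskip
  \noindent\emph{Fourth step: positivity.} Define the polynomial
  \[
    P(y):=\sum_{F\subseteq H\colon e(F)\le m}y^{v(F)}\zeta(F).
  \]
  By the first step, $P(y)$ is the sum of $\prod y^{v(\gamma)}w(\gamma)$ over
  the families of vertex-disjoint polymers in~$\mathcal P$ that have at most
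  $m$ edges in total. Let $\Xi(y)$ be the same sum without the last
  restriction.

  Suppose $0\le y\le8$. As $v(\gamma)\le2e(\gamma)$, both
  $v(\gamma)(2y)^{v(\gamma)}$ and $4^{e(\gamma)}y^{v(\gamma)}$ are at most
  $L^{e(\gamma)}$. So~\eqref{eq:local} and Lemma~\ref{lem:polymer} give
  $\Xi(y)\ge\e^{-2R}$. Moreover,
  \[
    |\Xi(y)-P(y)|\le4^{-m}\prod_{\gamma\in\mathcal P}
    \big(1+4^{e(\gamma)}y^{v(\gamma)}|w(\gamma)|\big)\le4^{-m}\e^{R},
  \]
  and in the same way $\sum_{e(F)\le m}8^{v(F)}|\zeta(F)|\le\e^R$. By
  \eqref{eq:R} and Proposition~\ref{prop:basic} we have $R=o(m)$, and so
  \begin{equation}\label{eq:P}
    \tfrac12\e^{-2R}\le P(y)\le\e^R\qquad\text{for }0\le y\le8.
  \end{equation}

  It remains to account for the factor in~\eqref{eq:tzeta}. Let $X$ be a random
  variable with density $x^n\e^{-x}/n!$ on $(0,\infty)$, and put $Y:=n/X$. Then
  $\Exp Y^v=n^v/(n)_v$ for $0\le v\le n$, whence
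  \[
    \sum_{F\subseteq H\colon e(F)\le m}t(F)=\Exp P(Y).
  \]
  For $0\le v\le n$ we also have
  $\Exp\,Y^v\one[Y>8]\le8^{v-n}\Exp Y^n\le8^{v-n}\e^n\le8^v\e^{-n}$. Hence
  $\Prob(Y>8)\le\e^{-n}$ and $|\Exp\,P(Y)\one[Y>8]|\le\e^{R-n}$. Together
  with~\eqref{eq:P} this yields $\frac14\e^{-2R}\le\Exp P(Y)\le2\e^R$, and the
  lemma follows from~\eqref{eq:R}.
\end{proof}

\section{Subgraphs of intermediate size}
\label{sec:medium}

For subgraphs with many more than $pn$ edges the expansion over permutations is
too wasteful. We remove the injectivity constraint in a different way. For
$S\subseteq V$ let
\[
  \tau_S(F):=\Exp_x\prod_{u\in V(F)}\one[x_u\in S]\prod_{uv\in F}U(x_u,x_v).
\]
This quantity is multiplicative over the components of~$F$.

\begin{lemma}[restriction lemma]\label{lem:restrict}
  Every graph $F$ on~$[n]$ satisfies
  $|t(F)|\le120^{e(F)}\max_{S\subseteq V}|\tau_S(F)|$.
\end{lemma}

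\begin{proof}
  Let $v:=v(F)$, and let $S$ contain each vertex of~$G$ independently with
  probability~$z$. Then
  \[
    \Exp_S\,\tau_S(F)=\Exp_x\,z^{|\{x_u\colon u\in V(F)\}|}\prod_{uu'\in F}U(x_u,x_{u'})
  \]
  is a polynomial in~$z$ of degree at most~$v$, and its coefficient of~$z^v$ is
  $\zeta(F)$. By Chebyshev's theorem~\cite{Rivlin}, a monic polynomial of
  degree~$v$ has absolute value at least $4^{-v}$ somewhere in $[0,1]$. So
  $|\zeta(F)|\le4^v\max_S|\tau_S(F)|$. Now use~\eqref{eq:tzeta} and
  $(4\e)^v\le120^{e(F)}$.
\end{proof}

Next we bound such restricted densities, first for trees and then for graphs of
small rank.

\begin{lemma}[tree lemma]\label{lem:tree}
  Let $T$ be a tree with $j\ge0$ edges and maximum degree at most~$\Delta$, and
  let $\omega_u\colon V\to[-1,1]$ for each vertex~$u$ of~$T$. Then
  \[
    \Big|\Exp_x\prod_{u}\omega_u(x_u)\prod_{uv\in T}U(x_u,x_v)\Big|
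    \le2^j\rho^{(j/\Delta-1)/4}.
  \]
  If $j\ge1$, then the left-hand side is also at most $2^j\rho$.
\end{lemma}

\begin{proof}
  Root $T$ at a vertex~$r$, and define $f_u:=\omega_u\prod_vUf_v$ recursively,
  where $v$ ranges over the children of~$u$. The average in question is
  $\Exp_yf_r(y)$. Let $j_u$ be the number of edges below~$u$.
  By~\eqref{eq:operator} we have $\|f_u\|_\infty\le2^{j_u}$. If $j\ge1$ and $v$
  is a child of~$r$, then $f_r=g\cdot Uf_v$ with
  $\|g\|_\infty\|f_v\|_\infty\le2^j$. So the second bound follows from the
  Cauchy--Schwarz inequality and~\eqref{eq:operator}.

  At least $j/\Delta-1$ vertices have both a parent and a child. Keeping those
  of the more frequent parity of depth, we get an independent set~$I$ with
  $|I|\ge(j/\Delta-1)/2$. Let $i_u$ be the number of vertices of~$I$ strictly
  below~$u$. We show by induction from the leaves that
  \[
    \|f_u\|_\infty\le2^{j_u}\rho^{i_u/2}\qquad\text{and}\qquad
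    \|Uf_u\|_\infty\le2^{j_u+1}\rho^{(i_u+\one[u\in I])/2}.
  \]
  The first inequality follows from the second for the children of~$u$, and if
  $u\notin I$ it implies the second for~$u$. If $u\in I$, pick a child~$v$
  of~$u$ and note that $v\notin I$. With $v'$ ranging over the other children,
  \eqref{eq:operator} gives
  \[
    \|Uf_u\|_\infty\le p^{-1/2}\|Uf_v\|_2\prod_{v'}\|Uf_{v'}\|_\infty
    \le p^{-1/2}\rho\,\|f_v\|_\infty\prod_{v'}\|Uf_{v'}\|_\infty
    \le\rho^{1/2}\,2^{j_u}\rho^{i_u/2}.
  \]
  This completes the induction, and the case $u=r$ gives the first bound.
\end{proof}

Put $j_0:=64\Delta^2$. A connected graph with $j\ge1$ edges is \emph{thin} if
it is a tree, or if $j\ge j_0$ and its rank is at most $2j/j_0$.

\begin{lemma}[thin graph lemma]\label{lem:thin}
  Let $\delta:=2c^{1/j_0}$. If $F$ is thin and has maximum degree at
  most~$\Delta$, then $|\tau_S(F)|\le p\,\delta^{e(F)}$ for all $S\subseteq V$.
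\end{lemma}

\begin{proof}
  Let $F$ have $j$ edges and rank~$\beta$. If $j<j_0$, then $F$ is a tree, and
  Lemma~\ref{lem:tree} gives $|\tau_S(F)|\le2^jcp\le p\delta^j$.

  Now let $j\ge j_0$, so that $\beta\le j/(32\Delta^2)$. Choose a set~$X$ of at
  most $\beta$ vertices such that $F-X$ is a forest. This forest has at least
  $j-\Delta\beta$ edges and, counting isolated vertices, at most
  $\Delta\beta+1$ components. Fix $x_u$ for all $u\in X$. Each of the at most
  $\Delta\beta$ edges meeting~$X$ then contributes a constant or a function of
  one variable, bounded by $1/p\le1/\rho$. Applying Lemma~\ref{lem:tree} to
  each component of $F-X$, we get $|\tau_S(F)|\le2^j\rho^a$, where
  \[
    a=\frac14\Big(\frac{j-\Delta\beta}{\Delta}-\Delta\beta-1\Big)-\Delta\beta
    \ge\frac{j}{4\Delta}-2\Delta\beta-\frac14
    \ge\frac{3j}{16\Delta}-\frac14\ge1+\frac{j}{8\Delta}.
  \]
  As $\rho\le p$ and $\rho\le c$, the lemma follows.
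\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:medium}]
  Set $\eta:=(2C_0K)^{-j_0/2}$. Given~$\theta$, choose $c$ such that
  $\delta=2c^{1/j_0}$ satisfies $900\Delta^2\delta\le\theta/4$, and put
  $m:=\theta pn$.

  By Proposition~\ref{prop:counting}, the expected number of connected
  subgraphs of~$H$ with $j$ edges and rank~$\beta$ is at most
  $(C_0K)^jn(j/n)^\beta$. If $j_0\le j\le\eta n$ and $\beta>2j/j_0$, this is at
  most
  \[
    (C_0K)^j\,\frac{j^2}{n}\,\eta^{2j/j_0-2}=\frac{j^22^{-j}}{\eta^2n}.
  \]
  Summing over $\beta\le j$ and~$j$ gives $O(1/n)$. Also, the expected number
  of cycles in~$H$ of length less than~$j_0$ is $O(1)$. Hence we may assume
  that $H$ has at most $\log n$ such cycles, and that all connected subgraphs
  of~$H$ with between $j_0$ and $\eta n$ edges are thin.

  Consider $F\subseteq H$ with $e(F)\le\eta n$ and with $k(F)$ components. A
  component~$F'$ that is not thin has fewer than $j_0$ edges and contains a
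  cycle. So there are at most $\log n$ of these, and each satisfies
  $|\tau_S(F')|\le p^{-j_0}\le n^{j_0}p\,\delta^{e(F')}$, because
  $p\ge n^{-1/3}$. Lemmas~\ref{lem:restrict} and~\ref{lem:thin} now give
  \[
    |t(F)|\le n^{j_0\log n}\,p^{k(F)}(120\delta)^{e(F)}.
  \]

  A connected graph with $j$ edges can be traversed by a walk of length~$2j$,
  so $H$ has at most $n\Delta^{2j}$ connected subgraphs with $j$ edges.
  Consequently
  \[
    \sum_{F\subseteq H}p^{k(F)}(900\delta)^{e(F)}
    \le\exp\Big(pn\sum_{j\ge1}(900\Delta^2\delta)^j\Big)\le\e^{m/2}.
  \]
  Since $120\e^2\le900$ and $m\ge\theta n^{2/3}$, we conclude that
  \[
    \sum_{F\subseteq H\colon m<e(F)\le\eta n}|t(F)|
    \le n^{j_0\log n}\,\e^{-2m}\,\e^{m/2}\le\e^{-m}.\qedhere
  \]
\end{proof}

\section{Large subgraphs}
\label{sec:large}

Throughout this section $s:=\Delta/2$, so that $\rho^2=c^2p^{s-1}$.

\subsection{Overlaps}

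For a permutation~$\pi$ of~$V$ and $x,w\in V$ define
\[
  M_\pi(x,w):=\Exp_yW(x,y)W(w,\pi(y))=\frac{|\pi(N_G(x))\cap N_G(w)|}{p^2n}
  \qquad\text{and}\qquad \xi_\pi(x):=M_\pi(x,\pi(x))-1.
\]
Thus $\xi_\pi(x)$ measures how far the degree of~$x$ in $G\cap\pi^{-1}(G)$ is
from its typical value~$p^2n$. Since $U=W-1$ and $|U|\le W+1$, we have
\begin{equation}\label{eq:xi}
  \Exp_yU(x,y)U(\pi(x),\pi(y))=\xi_\pi(x),\qquad
  \Exp_y|U(x,y)U(\pi(x),\pi(y))|\le4+\xi_\pi(x).
\end{equation}

The point of the next lemma is that its bound does not depend on~$B$.

\begin{lemma}[overlap lemma]\label{lem:overlap}
  Let $B\ge1$ and suppose that $4^sBc^2\le1$. If $\pi$ is a uniformly random
  permutation of~$V$, then
  \[
    \Exp_\pi\prod_{x\in V}\big(1+B|\xi_\pi(x)|^s\big)\le25^n.
  \]
\end{lemma}

\begin{proof}
  For fixed $\pi$ and~$x$ we have $M_\pi(x,\cdot)-1=Ug$, where
  $g(y):=W(x,\pi^{-1}(y))$ and $\|g\|_2^2=1/p$. Hence
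  $\Exp_w(M_\pi(x,w)-1)^2\le\rho^2/p$. As $|M_\pi(x,w)-1|\le1/p$ and $s\ge2$,
  it follows that
  \begin{equation}\label{eq:moment}
    \Exp_w|M_\pi(x,w)-1|^s\le\rho^2p^{1-s}=c^2.
  \end{equation}

  We next show that $M_\pi$ is nearly determined by a small part of~$\pi$. Let
  $\nu:=(\log n)^{-2}$ and $\eps:=n^{-1/10}$. Fix~$\pi$, let $X\subseteq V$
  contain each vertex independently with probability~$\nu$, and put
  \[
    \widehat M(x,w):=\frac{|\pi(N_G(x)\cap X)\cap N_G(w)|}{\nu p^2n}.
  \]
  The numerator is binomially distributed with mean $\nu p^2nM_\pi(x,w)$. By
  Chernoff's inequality~\cite[Theorem~2.1]{JLR} and $p^2n\ge n^{1/3}$, the
  bound
  \begin{equation}\label{eq:sample}
    |\widehat M(x,w)-M_\pi(x,w)|\le\eps\big(1+M_\pi(x,w)\big)
  \end{equation}
  fails with probability at most $2\exp(-\eps^2\nu p^2n/3)=o(n^{-2})$. So we
  can fix a set~$X$ with $|X|\le2\nu n$ for which~\eqref{eq:sample} holds for
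  all $x$ and~$w$. Call $(X,\pi|_X)$ the \emph{sample} of~$\pi$. It
  determines~$\widehat M$, and there are at most $2^nn^{2\nu n}\le3^n$ possible
  samples.

  Consider all permutations with a given sample, and let $\pi_0$ be one of
  them. For any other such~$\pi$, \eqref{eq:sample} gives
  $|M_\pi-M_{\pi_0}|\le\eps(2+M_\pi+M_{\pi_0})$ entrywise, and hence
  $|M_\pi-1|\le2|M_{\pi_0}-1|+5\eps$. As $B(10\eps)^s\le1$, this implies
  \[
    1+B|\xi_\pi(x)|^s\le2+4^sB\,|M_{\pi_0}(x,\pi(x))-1|^s.
  \]
  The right-hand side depends on~$\pi$ only through $\pi(x)$. We take the
  product over~$x$, and extend the sum over our permutations to a sum over all
  maps $V\to V$. By~\eqref{eq:moment}, the result is at most
  \[
    \prod_{x\in V}\sum_{w\in V}\big(2+4^sB\,|M_{\pi_0}(x,w)-1|^s\big)\le(3n)^n.
  \]
  The expectation in the lemma is therefore at most $3^n(3n)^n/n!\le25^n$.
\end{proof}

\subsection{Orientations and matchings}

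When we sum over all graphs~$F$, an edge whose head may be chosen freely allows
cancellation, but its whole cost is charged to its tail. The following lemma
provides many such edges without overcharging any vertex.

\begin{lemma}[orientation lemma]\label{lem:orient}
  Let $F$ be a graph with $j$ edges and maximum degree at most~$\Delta$. Then
  at least $j/16$ edges of~$F$ can be oriented so that each vertex~$u$
  satisfies $a_u+b_u/2\le s$, where $a_u$ is its out-degree and $b_u$ is the
  number of unoriented edges at~$u$.
\end{lemma}

\begin{proof}
  If at least $j/16$ edges have an end of degree at most two, orient each of
  them away from such an end. This works because $s\ge2$. Otherwise fewer than
  $j/8$ vertices of $V(F)$ have degree at most two, and so
  $v(F)<2j/3+j/8<7j/8$. A maximal family of edge-disjoint cycles leaves a
  forest, and thus has more than $j/8$ edges. Orient each of these cycles
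  cyclically. Then $a_u+b_u/2=\deg_F(u)/2$ for all~$u$.
\end{proof}

For the unoriented edges we use a weighted form of an argument of Alon and
Friedland~\cite{AlonFriedland}. Given a symmetric matrix $A$ with index
set~$I$, let $\haf A$ be the sum of $\prod_{ii'\in M}A_{ii'}$ over all perfect
matchings~$M$ of~$I$.

\begin{proposition}\label{prop:haf}
  We have $|\haf A|\le\prod_{i\in I}\big(\sum_{i'\in I}|A_{ii'}|\big)^{1/2}$.
\end{proposition}

\begin{proof}
  The union of two perfect matchings $M_1,M_2$ consists of even cycles,
  including double edges. Order~$I$, and orient each cycle so that the edge
  leaving its least element belongs to~$M_1$. This defines a map
  $g\colon I\to I$ from which $(M_1,M_2)$ can be recovered. Hence
  $(\haf A)^2\le\sum_g\prod_i|A_{i\,g(i)}|$, where the sum is over all maps
  $g\colon I\to I$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:large}}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
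  Choose $\alpha\in(0,1)$ so small that
  \begin{equation}\label{eq:alpha}
    25(\Delta+1)^2(10K\Delta)^s\,\alpha^{\eta/(16\Delta)}\le\e^{-3}.
  \end{equation}
  Put $B:=\alpha^{-s-1}$ and choose $c$ with $4^sBc^2\le1$.

  A \emph{pattern} is a pair of sequences $(a_u)_{u\in[n]}$ and
  $(b_u)_{u\in[n]}$ of non-negative integers such that $\sum_ub_u$ is even,
  $a_u+b_u/2\le s$ for all~$u$, and $a_u\ge1$ for at least $\eta n/(16\Delta)$
  vertices~$u$. There are at most $(\Delta+1)^{2n}$ patterns.

  Fix a pattern, and attach $a_u$ labelled arrows and $b_u$ labelled half-edges
  to each $u\in[n]$. A \emph{configuration} consists of a target in~$[n]$ for
  each arrow, together with a perfect matching of the half-edges. It defines a
  multigraph~$F$ on~$[n]$ with $j:=\sum_u(a_u+b_u/2)\le sn$ edges. Let $\Sigma$
  be the sum of $t(F)^2$ over all configurations of our pattern.

  Let $\phi,\psi\colon[n]\to V$ be independent uniformly random bijections, and
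  put
  \[
    D(u,v):=U(\phi(u),\phi(v))\,U(\psi(u),\psi(v)),\qquad
    \pi:=\psi\circ\phi^{-1},\qquad \xi_u:=\xi_\pi(\phi(u)).
  \]
  Then $t(F)^2=\Exp\prod_{uv\in F}D(u,v)$. By~\eqref{eq:xi} we have
  $\sum_vD(u,v)=n\xi_u$ and $\sum_v|D(u,v)|\le n(4+\xi_u)$. Summing over the
  targets and the matchings gives
  \[
    \Sigma=\Exp\Big[\haf A\cdot\prod_u(n\xi_u)^{a_u}\Big],
  \]
  where $A$ is indexed by the half-edges and has entry $D(u,v)$ for half-edges
  at $u$ and~$v$. A row of~$A$ belonging to~$u$ has absolute sum at most
  $\Delta n(4+\xi_u)$. So Proposition~\ref{prop:haf} yields
  \[
    n^{-j}\,\Sigma\le\Delta^{sn}\,\Exp\prod_u|\xi_u|^{a_u}(4+\xi_u)^{b_u/2}.
  \]

  For each~$u$ we have
  \[
    |\xi_u|^{a_u}(4+\xi_u)^{b_u/2}\le5^s\alpha^{\min\{a_u,1\}}\big(1+B|\xi_u|^s\big).
  \]
  Indeed, if $|\xi_u|\le\alpha$, then the left-hand side is at most
  $5^s\alpha^{a_u}$. Otherwise it is at most
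  $(5|\xi_u|/\alpha)^s=5^s\alpha B|\xi_u|^s$. Since $\pi$ is uniformly
  distributed, Lemma~\ref{lem:overlap} now implies
  \begin{equation}\label{eq:pattern}
    n^{-j}\,\Sigma\le(5\Delta)^{sn}\,\alpha^{\eta n/(16\Delta)}\,25^n.
  \end{equation}

  Let $\mathcal F$ be the set of all graphs on~$[n]$ with maximum degree at
  most~$\Delta$ and more than $\eta n$ edges. By Lemma~\ref{lem:orient}, each
  member of~$\mathcal F$ arises from some configuration of some pattern. The
  graph~$H$ has at most $2^{sn}$ subgraphs, and all terms of~$\Sigma$ are
  non-negative. Using the Cauchy--Schwarz inequality, the spread of~$H$, and
  then~\eqref{eq:pattern} and~\eqref{eq:alpha}, we obtain
  \begin{align*}
    \Exp_H\Big(\sum_{F\subseteq H\colon e(F)>\eta n}|t(F)|\Big)^2
    &\le2^{sn}\sum_{F\in\mathcal F}\Big(\frac Kn\Big)^{e(F)}t(F)^2\\
    &\le(2K)^{sn}(\Delta+1)^{2n}(5\Delta)^{sn}\,\alpha^{\eta n/(16\Delta)}\,25^n
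    \le\e^{-3n}.
  \end{align*}
  By Markov's inequality, the sum in the lemma exceeds $\e^{-n}$ with
  probability at most~$\e^{-n}$.
\end{proof}

\appendix

\section{Proofs of auxiliary statements}
\label{sec:aux}

\subsection{Random regular graphs are spread}

We use the configuration model~\cite[Chapter~9]{JLR}. Take a uniformly random
perfect matching on $2M:=\Delta n$ points, grouped into $n$ cells of
size~$\Delta$. The multigraph it defines on the cells is simple with
probability at least some constant $c_\Delta>0$, and conditioned on this event
it is distributed as~$\GnD$. A graph~$F$ with $1\le j\le M$ edges can be
realised by at most $\Delta^{2j}$ sets of $j$ disjoint pairs of points. Each of
these is present with probability
\[
  \frac1{(2M-1)(2M-3)\cdots(2M-2j+1)}\le\frac1{(M)_j}\le\Big(\frac{\e}{M}\Big)^j.
\]
Hence $\GnD$ is $(K/n)$-spread for $K:=2\e\Delta/c_\Delta$.

\subsection{Proof of Proposition~\ref{prop:sharp}}

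Let $G_0$ be an $(N,pN,\lambda_0)$-graph and $n=kN$. Form $G$ by replacing each
vertex of~$G_0$ with an independent set of size~$k$, and each edge with a
complete bipartite graph. Then $G$ is an $(n,pn,k\lambda_0)$-graph. So it
suffices to choose $G_0$ with $\lambda_0\le Cp^{\kappa(\Delta)}N$.

For $\Delta\le5$ we take Alon's triangle-free graphs~\cite{Alon}. They exist
for infinitely many even~$N$, with $p=\Theta(N^{-1/3})$ and
$\lambda_0=O(N^{1/3})=O(p^2N)$. The graph~$G$ is triangle-free as well.

For $\Delta\ge6$ let $N$ be large and even, let $K$ be as above, and put
$p:=\lfloor N^{1-2/\Delta}/(2K)\rfloor/N$. Tikhomirov and
Youssef~\cite{TikhomirovYoussef} showed that for fixed $\alpha>0$ and
$N^\alpha\le D\le N/2$, a random $D$-regular graph on $N$ vertices \aas\ has
second eigenvalue $O(\sqrt D)$ in absolute value. So we may choose $G_0$ with
$\lambda_0=O(\sqrt{pN})$. As $Np^{\Delta/2}=\Theta(1)$, this is
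$O(p^{(\Delta+2)/4}N)$. At most $N^n$ graphs on~$[n]$ are isomorphic to~$G$.
By~\eqref{eq:first}, the probability that $G$ contains a copy of~$\GnD$ is at
most $N^n(Kp)^{\Delta n/2}\le2^{-n}$. \qed

\end{document}
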